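# Current reservoirs of arbitrary width in the simple exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Masi, Presutti, Tsagkarogiannis and Vares derived the hydrodynamic limit of the symmetric exclusion process on $[-N,N]$ with current reservoirs acting on windows of fixed width $K$. We remove the restriction that $K$ be fixed. We prove a hydrodynamic estimate that is uniform in $K$ and in the initial configuration. For $K\le\sqrt N$ its rate is the optimal $N^{-1/2}$, up to logarithms. When $K\to\infty$, the limit is a Signorini problem if $K=o(N)$ and a free boundary problem if $K/N\to\kappa\in(0,1)$. For small currents the stationary state has a sharp transition at $K\asymp\log N$, above which its density profile is random.

## 1. Introduction

### The model

Let $\Lambda=\{-N,\dots,N\}$ and $1\le K\le N$. Let $I_-$ and $I_+$ consist of the first and last $K$ sites of $\Lambda$. Fix $j>0$ and put $\lambda=j/2$. The process $\eta_t\in\{0,1\}^\Lambda$ of [1] has three kinds of moves.

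- The contents of each pair of neighbouring sites are exchanged at rate $N^2/2$ (*stirring*).
- At rate $\lambda N$ the leftmost particle in $I_-$, if there is one, is removed.
- At rate $\lambda N$ the rightmost hole in $I_+$, if there is one, is filled.

Let $NA_-(t)$ and $NA_+(t)$ be the numbers of deaths and births up to time $t$. We compare configurations with profiles using
$$d(\eta,\rho)=\sup_{|r|\le1}\Big|\frac1N\sum_{x\le Nr}\eta(x)-\int_{-1}^r\rho\Big|.$$

Let $P_t$ be the Neumann heat kernel of $\frac12\partial_r^2$ on $[-1,1]$. Given a measurable $\rho_0:[-1,1]\to[0,1]$ and bounded functions $a_\pm$, set
$$\rho[a](r,t)=P_t\rho_0(r)+\int_0^t\big(P_{t-s}(r,1)a_+(s)-P_{t-s}(r,-1)a_-(s)\big)\,ds. \tag{1.1}$$
This solves the heat equation with $\frac12\partial_r\rho(\pm1,t)=a_\pm(t)$. Write $u_-(t)=\rho(-1,t)$ and $u_+(t)=1-\rho(1,t)$. The equation of [1] is (1.1) together with
$$a_\pm=\lambda\big(1-(1-u_\pm)^K\big). \tag{1.2}$$
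It has a unique solution with values in $[0,1]$ [1, 4]. We denote it by $\rho^K$, with fluxes $a^K_\pm$ and boundary values $u^K_\pm$.

### Previous results

For **fixed** $K$ the following is known.

- The hydrodynamic limit (1.2) was proved in [1], using the correlation bounds of [2]. The exponent in those bounds degenerates as $K$ grows, and the authors of [1] note that they cannot allow $K$ to grow with $N$.
- The stationary state concentrates on one linear profile [3].
- Erignoux, Gonçalves and Nahum [4] treated general initial laws and other reservoir speeds. Landim, Mangi and Salvador [5] treated more general boundary rates and large deviations.
- The sharpest results are those of Birmpa, Gonçalves and Tsagkarogiannis. For product initial laws with a smooth profile, they prove correlation bounds of order $N^{-1+\varepsilon}$ [6] and Gaussian fluctuations on the scale $N^{-1/2}$ [7].

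Free boundary limits are known for related models in which there is no window, so that the reservoirs are never blocked. These include exclusion on $\mathbb Z$ [8] and independent particles [9, 11]. For independent particles, the total mass diffuses on a longer time scale [10]. I know of no earlier result for the present model with $K\to\infty$.

### New results

**Theorem 1 (an estimate uniform in $K$).** There is an absolute constant $c$ with the following property. For all $j,T,D>0$ there are $C=C(j,T)$ and $N_0=N_0(j,T,D)$ such that, for all $N\ge N_0$, all $1\le K\le N$ and all $\eta_0,\rho_0$, with probability at least $1-N^{-D}$,
$$\sup_{t\le T}\Big[d(\eta_t,\rho^K_t)+\sum_\pm\Big|A_\pm(t)-\int_0^ta^K_\pm\Big|\Big]\le\frac{(\log N)^c}{\sqrt N}+C\frac KN\log\frac{eN}K+C\,d(\eta_0,\rho_0).$$
The exponent $1/2$ is optimal. If $\eta_0$ is alternating, $\rho_0\equiv\frac12$ and $K\le N/4$, then $\mathbb E\sup_{t\le T}d(\eta_t,\rho^K_t)^2\ge 1/(CN)$ for large $N$.

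To describe the limits as $K\to\infty$, let $\kappa\in[0,1)$, $W_-=[-1,-1+\kappa]$ and $W_+=[1-\kappa,1]$. A *solution of* $(S_\kappa)$ is a function with values in $[0,1]$ of the form
$$\rho(r,t)=P_t\rho_0(r)+\int_0^t\!\!\int P_{t-s}(r,y)\,(\nu_s^+-\nu_s^-)(dy)\,ds. \tag{1.3}$$
Here $\nu^\pm_s$ are positive measures on $W_\pm$ with masses $a_\pm(s)\le\lambda$, so $\rho$ is continuous for $t>0$. We require, for a.e. $t$:

- **(S1)** $a_-(t)=\lambda$ unless $\rho_t\equiv0$ on $W_-$, and $a_+(t)=\lambda$ unless $\rho_t\equiv1$ on $W_+$.
- **(S2)** $\int_{-1}^y\rho_t=0$ for $\nu_t^-$-a.e. $y$, and $\int_y^1(1-\rho_t)=0$ for $\nu^+_t$-a.e. $y$.

For $\kappa=0$, (S2) is vacuous and (S1) is the Signorini condition $u_\pm\ge0$, $a_\pm\le\lambda$, $u_\pm(\lambda-a_\pm)=0$. For $\kappa>0$ there are two free boundaries, confined to $W_\pm$. Condition (S2) is modelled on Atar's order-respecting absorption [11].

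**Theorem 2 (growing windows).** For each $\kappa\in[0,1)$ and each $\rho_0$, problem $(S_\kappa)$ has a solution, and $(\rho,a_\pm)$ is unique. If $K\to\infty$, $K/N\to\kappa$ and $d(\eta_0,\rho_0)\to0$, then for every $T$
$$\sup_{t\le T}\Big[d(\eta_t,\rho_t)+\sum_\pm\Big|A_\pm(t)-\int_0^ta_\pm\Big|\Big]\to0\quad\text{in probability.}$$

Random initial states are covered by conditioning on $\eta_0$.

The process is irreducible. Let $\mu_N$ be its stationary law, and let $m=m(\eta)=(2N+1)^{-1}\sum_x\eta(x)$. Put $j_*=\min(j,\frac12)$ and $\ell_m(r)=m+j_*r$.

**Theorem 3 (a transition in the stationary state).** Let $K\to\infty$, $K/N\to0$ and $K/\log N\to\alpha\in[0,\infty]$. Put
$$\beta=\big(e^{-1/\alpha}-\tfrac12-j\big)_+,$$
where $e^{-1/\alpha}$ is $0$ for $\alpha=0$ and $1$ for $\alpha=\infty$. Under $\mu_N$, $d(\eta,\ell_m)\to0$ in probability, and $m$ converges in law to the uniform distribution on $[\frac12-\beta,\frac12+\beta]$ (a point mass if $\beta=0$).

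Thus for $j<\frac12$ the stationary profile is deterministic if and only if $\alpha\le1/|\log(\frac12+j)|$.

For fixed $K$, Theorem 1 does not contain the central limit theorem of [7]. What it adds there is arbitrary initial configurations and a superpolynomial probability bound. We claim no rate for $\kappa>0$, and we do not claim that the $K/N$ term is sharp.

## 2. Notation and standard facts

Assume $T\ge1$, and set
$$L=(\log N)^2,\qquad\delta=N^{-1/2},\qquad\tau=\frac1{NL},\qquad F(u)=(1-u)^K.$$
Constants $C$ depend only on $j$ and $T$, and $N$ is large. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le L^cY$ for an absolute constant $c$. An event holds *with overwhelming probability* (w.o.p.) if, for every $D$, its probability is at least $1-N^{-D}$ for large $N$, uniformly in $K$ and $\eta_0$.

Reflection combined with particle–hole exchange preserves the dynamics. We therefore state boundary estimates only on the left.

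**Heat kernels.** Let $p_t=e^{tN^2\Delta/2}$, where $\Delta$ is the reflecting discrete Laplacian on $\Lambda$. Write $\langle f,g\rangle=\sum_xf(x)g(x)$. For $0<t\le3T$,
$$P_t\le Ct^{-1/2},\qquad|\partial_rP_t|\le Ct^{-1},\qquad|\partial_tP_t|\le Ct^{-3/2}. \tag{2.1}$$
Each bound gains a factor $\sqrt t$ on integration in a space variable. Moreover,
$$p_t(x,y)\le\frac C{N\sqrt t},\qquad \big|Np_t(x,y)-P_t(\tfrac xN,\tfrac yN)\big|\le\frac C{Nt},\qquad\sum_y\big|p_t(x,y)-\tfrac1NP_t(\tfrac xN,\tfrac yN)\big|\le\frac C{N\sqrt t}, \tag{2.2}$$
$$|p_t(x+1,y)-p_t(x,y)|\prec\delta\,p_t(x,y)+N^{-10}\qquad(\tau/2\le t\le\tau). \tag{2.3}$$
These follow from the method of images, Chernoff bounds and the local limit theorem [14, §2.5]. The latter says that the rate-one walk on $\mathbb Z$ is at $z$ at time $n$ with probability $(2\pi n)^{-1/2}\exp\{-z^2/2n+O(n^{-1/2}+|z|^3/n^2)\}$, for $|z|\le n/2$. For (2.3), use it when $|z|\le L\sqrt n$ and discard the tail.

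**Reservoir events.** List the births and deaths as $(t_k,y_k,\sigma_k)$, giving the time, the site, and the sign ($+1$ for a birth, $-1$ for a death). W.o.p. the reservoir clocks ring at most $CL$ times in every subinterval of $[0,2T]$ of length $L/N$. On this event, for every nonincreasing $f\ge0$ and every $t\le 2T$,
$$\frac1N\sum_{t_k\le t}f(t-t_k)\le C\int_0^tf+\frac{CL}Nf(0). \tag{2.4}$$

**Negative dependence.** Pure stirring started from a deterministic configuration has a strongly Rayleigh law at every time [12]. We use two consequences [12, 13].

- **(N1)** Increasing functions of disjoint sets of sites are negatively correlated.
- **(N2)** The number of particles in a given set of $K$ sites is distributed as a sum of $K$ independent Bernoulli variables.

We never apply these to the process with reservoirs.

## 3. Concentration

Define the random profile
$$R_t=p_t\eta_0+R'_t,\qquad R'_t=\sum_{t_k\le t}\sigma_k\,p_{t-t_k}(\cdot,y_k).$$
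The next lemma bounds $\eta_t-R_t$ with a variance proportional to the local density. Its proof adapts Liggett's comparison of exclusion with independent walks.

**Lemma 3.1.** Let $f\ge0$ on $\Lambda$. Let $\pi$ be a Dirac mass, or the uniform law on an interval, in $[0,2T]$. Put $g_s=\int_{[s,2T]}p_{t-s}f\,\pi(dt)$, let $G\ge\sup_s\|g_s\|_\infty$, and set
$$X=\int\langle f,\eta_t-R_t\rangle\,\pi(dt),\qquad Y=\int\langle f,\eta_t\rangle\,\pi(dt),\qquad W=\sum_{t_k\le 2T}g_{t_k}(y_k)^2.$$
Then $\mathbb E\exp\{\theta X-\theta^2(2GY+W)\}\le1$ for $|\theta|\le1/(2G)$. The same holds with $1-\eta_t$ in place of $\eta_t$ in $Y$.

*Proof.* Suppose first that $\pi$ has a density $\pi'$. Then $\partial_sg_s=-\frac{N^2}2\Delta g_s-\pi'(s)f$. Put
$$\Phi_s(\eta)=\prod_x(1+\theta g_s(x))^{\eta(x)},\qquad B_s(\eta)=\pi'(s)\sum_x\frac{\theta f(x)\eta(x)}{1+\theta g_s(x)}.$$
If $\mathcal L$ is the stirring generator, direct computation gives
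$$\frac{(\partial_s+\mathcal L)\Phi_s}{\Phi_s}+B_s=-\frac{N^2}2\sum_x\eta(x)\eta(x+1)\frac{\theta^2(g_s(x+1)-g_s(x))^2}{(1+\theta g_s(x))(1+\theta g_s(x+1))}\le0.$$
The process
$$M_s=\frac{\Phi_s(\eta_s)}{\Phi_0(\eta_0)}\exp\Big(\int_0^sB_v(\eta_v)\,dv\Big)\prod_{t_k\le s}(1+\theta g_{t_k}(y_k))^{-\sigma_k}$$
does not jump at births or deaths. It is therefore a nonnegative local supermartingale, and $\mathbb EM_{2T}\le1$.

We have $g_{2T}=0$, and $x-x^2\le\log(1+x)\le x$ for $|x|\le\frac12$. Hence
$$\log M_{2T}\ge\theta\Big(Y-\langle g_0,\eta_0\rangle-\sum_k\sigma_kg_{t_k}(y_k)\Big)-\theta^2(2GY+W).$$
The first bracket equals $X$, which proves the claim.

For a Dirac mass at $t$, use the uniform law on $[t,t+h]$, let $h\downarrow0$ and apply Fatou's lemma. The proof did not use the rule for births and deaths, so it also applies to $1-\eta$. ∎

Let $\varphi=K^{-1}p_\tau\mathbf 1_{I_-}$, a probability vector. Define
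$$U_t=\langle\varphi,\eta_t\rangle,\qquad V_t=\langle\varphi,R_t\rangle,\qquad v_t=\min(1,\max(0,V_t)),\qquad\xi_t=U_t-v_t.$$
Let $\psi_r(x)=\mathbf 1\{x\le Nr\}$.

**Lemma 3.2.** W.o.p., for all $0<s<t\le2T$, all intervals $J\subset[0,2T]$ and all $r$:
$$|V_t-v_t|\prec\delta,\qquad|\xi_t|\prec\delta+\sqrt{\delta v_t}, \tag{3.1}$$
$$\Big|\int_J\xi\Big|\prec\delta|J|+\delta|J|^{3/4}\big(\sup_Jv\big)^{1/2}, \tag{3.2}$$
$$|v_t-v_s|\prec\delta+\sqrt{(t-s)/s}, \tag{3.3}$$
$$N^{-1}|\langle p_\tau\psi_r,\eta_t-R_t\rangle|\prec\delta. \tag{3.4}$$

*Proof.* We use Lemma 3.1 with $f=\varphi$ or $f=p_\tau\psi_r/N$. In both cases $\|p_sf\|_\infty\le C/(N\sqrt{s+\tau})$. So $W\prec\delta^2$, by Jensen's inequality and (2.4).

By Markov's inequality, w.o.p. $|X|\le L/\theta+\theta(2GY+W)$ for all $\theta=2^{-n}/G$ with $1\le n\le L$. Optimizing over $n$ gives
$$|X|\prec G+\sqrt{GY}+\delta. \tag{3.5}$$
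By a union bound this holds simultaneously for all $r$ and all $\pi$ with endpoints on a grid of mesh $N^{-10}$. W.o.p. each grid cell contains at most $L$ clock rings of any kind, so $\langle f,\eta_t\rangle$ and $\langle f,R_t\rangle$ vary by $O_\prec(\delta)$ within a cell. Hence (3.5) holds for all Dirac masses.

Taking $f=p_\tau\psi_r/N$, with $G=1/N$ and $Y\le3$, gives (3.4).

Taking $f=\varphi$, with $G\prec\delta$, for both particles and holes, gives
$$|U_t-V_t|\prec\delta+\sqrt{\delta\min(U_t,1-U_t)}.$$
Thus $|U_t-V_t|\le\frac12\min(U_t,1-U_t)+O_\prec(\delta)$. It follows that $|V_t-v_t|\prec\delta$ and $U_t\le2v_t+O_\prec(\delta)$, which gives (3.1).

For $|J|\le\delta^2$, (3.2) follows from (3.1). For $|J|>\delta^2$, apply (3.5) to the largest grid interval in $J$, with $G=C/(N\sqrt{|J|})$ and $Y\prec\delta+\sup_Jv$. The rest of $J$ contributes at most $N^{-9}$.

For (3.3), let $h=t-s$. By (2.1) and (2.2), the term $\langle\varphi,p_t\eta_0\rangle$ changes by at most $O_\prec(\delta)+C\min(1,h/s)$. By (2.4), the events in $(s,t]$ contribute $O_\prec(\delta+\sqrt h)$. The contribution of an event at time $s-z$ changes by at most
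$$\frac CN\Big[\min\big((z+\tau)^{-1/2},\,h(z+\tau)^{-3/2}\big)+\frac1{N(z+\tau)}\Big].$$
By (2.4) these changes also sum to $O_\prec(\delta+\sqrt h)$. ∎

## 4. The probability that a reservoir is blocked

Let $\chi(\eta)$ be the indicator that $I_-$ is empty. Put $q(\eta)=\mathbb E_\eta\,\chi(\eta_\tau)$.

**Lemma 4.1.** Let $\eta$ be any configuration and $u=\langle\varphi,\eta\rangle$.

(a) $q(\eta)\le e^\lambda\big(1-(1-1/L)u\big)^K$.

(b) If $Ku\le3L$, then $|q(\eta)-F(u)|\prec K\delta e^{-Ku}$.

(c) If $K\le L$, then $q(\eta)\ge\frac12(1-u-N^{-1/5})_+^K$.

*Proof.* Let $S_t$ be the pure stirring semigroup. Let $\mathcal X_s$ be the set of sites whose contents are carried into $I_-$ by stirring in time $s$. It has the law of the exclusion process at time $s$ started from $I_-$. Put
$$g_s(y)=\mathbb P(y\in\mathcal X_s)=p_s\mathbf 1_{I_-}(y)\le \frac{CK}{N\sqrt s},\qquad m_s=p_s\eta.$$

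*Step 1: pure stirring.* By (N2), the number of particles in $I_-$ at time $\tau$ is a sum of independent Bernoulli variables. Their parameters are $u+d_i$, $1\le i\le K$, with $\sum d_i=0$. We claim that
$$\sum_id_i^2\prec K\delta\qquad\text{if }Ku\le3L. \tag{4.1}$$
Computing the variance of this number in two ways gives
$$\sum_id_i^2=\sum_{y\in I_-}(m_\tau(y)-u)^2+\mathcal C,\qquad\mathcal C=-\sum_{y\ne y'\in I_-}\operatorname{Cov}(\eta_\tau(y),\eta_\tau(y')).$$
By (2.3), the oscillation of $m_\tau$ on $I_-$ is $O_\prec(\delta(Ku+1))$. So the first sum is $O_\prec(K\delta^2)$.

The function $-\operatorname{Cov}(\eta_s(x),\eta_s(x'))$, $x\neq x'$, vanishes at $s=0$. It solves the two-particle exclusion equation with source $\frac{N^2}2(m_s(x)-m_s(x'))^2\mathbf 1_{|x-x'|=1}$. Duhamel's formula and (N1) give
$$\mathcal C=N^2\!\int_0^\tau\!\sum_x\mathbb P(x,x+1\in\mathcal X_{\tau-s})(\nabla m_s(x))^2ds\le N^2\!\int_0^\tau\!\sum_xg_{\tau-s}(x)g_{\tau-s}(x+1)(\nabla m_s(x))^2ds,$$
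where $\nabla m(x)=m(x+1)-m(x)$.

For $s\le\tau/2$ we use $\|g_{\tau-s}\|_\infty\prec K\delta$ and the identity
$$\frac{N^2}2\sum_x\big(g_{\tau-s}(x)+g_{\tau-s}(x+1)\big)(\nabla m_s(x))^2=-\frac d{ds}\langle g_{\tau-s},m_s^2\rangle.$$
Its integral is at most $\langle g_\tau,\eta\rangle=Ku\le3L$. So this range contributes $O_\prec(K\delta)$.

For $s\ge\tau/2$, (2.3) and $\langle g_{\tau-s},m_s\rangle=Ku$ give $\sum_xg_{\tau-s}(x)(\nabla m_s(x))^2\prec\delta^2$. This range contributes $O_\prec(N^2\delta^2\cdot K\sqrt\tau/N)=O_\prec(K\delta)$. This proves (4.1).

Now let $Q(s)=\prod_i(1-u-sd_i)$, so that $Q(0)=F(u)$ and $Q(1)=S_\tau\chi(\eta)$. Since $\sum d_i=0$,
$$Q'(s)=-\frac sK\sum_{i<k}(d_i-d_k)^2\prod_{l\ne i,k}(1-u-sd_l).$$
Each product is at most $e^{2-Ku}$, and $\sum_{i<k}(d_i-d_k)^2=K\sum d_i^2$. Hence
$$|S_\tau\chi(\eta)-F(u)|\prec K\delta e^{-Ku}\qquad\text{if }Ku\le3L. \tag{4.2}$$

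If $K\le L$, then (4.1) gives $\max|d_i|\le N^{-1/5}$. With probability $e^{-2\lambda/L}\ge\frac12$, independently of the stirring, no reservoir clock rings before $\tau$. This proves (c).

*Step 2: the reservoirs.* Identify configurations with subsets of $\Lambda$, and let $Z(\zeta)=L^{-|\zeta\cap I_-|}\ge\chi(\zeta)$. Run the process with the reservoirs switched off after time $\tau-s$, and couple it with pure stirring. At time $\tau$ it contains all but at most $n$ of the purely stirred particles, where $n$ is the number of rings of the left clock in $[0,\tau]$. The variable $n$ is Poisson with mean $\lambda/L$ and independent of the stirring, and $\mathbb EL^n\le e^\lambda$. By (N2) and the arithmetic–geometric mean inequality,
$$\mathbb E_\eta\,S_sZ(\eta_{\tau-s})\le e^\lambda S_\tau Z(\eta)\le e^\lambda\big(1-(1-1/L)u\big)^K. \tag{4.3}$$
Taking $s=0$ proves (a).

Let $\zeta'=\zeta\cup\{y\}$ with $y\notin\zeta$. The variable $L^{-|\zeta'\cap\mathcal X_s|}=L^{|\mathcal X_s\setminus\zeta'|-K}$ is an increasing function of $\mathcal X_s\setminus\zeta'$. So (N1) gives
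$$0\le S_s\chi(\zeta)-S_s\chi(\zeta')=\mathbb P(y\in\mathcal X_s,\ \zeta\cap\mathcal X_s=\emptyset)\le L\,\mathbb E\big[\mathbf 1_{y\in\mathcal X_s}L^{-|\zeta'\cap\mathcal X_s|}\big]\le L\,g_s(y)\,S_sZ(\zeta').$$
Also $S_sZ(\zeta')\le S_sZ(\zeta)$. Thus a birth or a death from any configuration $\zeta$ changes $S_s\chi$ by at most $L\|g_s\|_\infty S_sZ(\zeta)$. By Duhamel's formula and (4.3),
$$|q(\eta)-S_\tau\chi(\eta)|\le2\lambda N\int_0^\tau\frac{CLK}{N\sqrt s}\,ds\cdot e^{\lambda-(1-1/L)Ku}.$$
For $Ku\le3L$ this is $O_\prec(K\delta e^{-Ku})$. Together with (4.2), this proves (b). ∎

## 5. An approximate boundary condition

Call a function $E$ *small* if $E(0)=0$ and $|E(t)-E(s)|\prec\delta\sqrt{|t-s|}+\delta^2$.

**Proposition 5.1.** There is a deterministic $\delta_*\prec\delta$ such that, w.o.p., there is a function $\tilde a_-$ on $[0,T]$ with the following properties. First, $|\tilde a_-|\le C$. Second, $A_-(t)-\int_0^t\tilde a_-$ is small. Third, for all $0<t\le T$ and $u\in[0,1]$,
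$$|u-v_t|>\frac{\delta_*}{\sqrt t}\quad\Longrightarrow\quad\big(\lambda(1-F(u))-\tilde a_-(t)\big)\operatorname{sgn}(u-v_t)\ge-\frac{\delta_*}{\sqrt t}. \tag{5.1}$$

The difficulty is that $\xi_t$ can be as large as $N^{-1/4}$. We remove its first-order effect by averaging in time.

*Proof. Step 1: replacing $\chi$ by $q$.* The martingale $A_-(t)-\lambda\int_0^t(1-\chi(\eta_s))ds$ has jumps $1/N$ at rate at most $\lambda N$. By Bernstein's inequality on a grid of mesh $1/N$, it is small w.o.p.

Next, cut $\int_s^t(\chi(\eta_{z+\tau})-q(\eta_z))dz$ into pieces of length $\tau$. The even pieces form a martingale difference sequence bounded by $\tau$, and so do the odd pieces. By Azuma's inequality on the same grid, the integral is $O_\prec(\sqrt{\tau(t-s)}+\delta^2)$ for all $s<t$, w.o.p. Undoing the time shift costs at most $\tau$.

Hence $A_-(t)-\lambda\int_0^t(1-q(\eta_s))ds$ is small w.o.p. The rest of the proof is deterministic, on this event and that of Lemma 3.2. We take $\tilde a_-=\lambda(1-\tilde q)$ for a modification $\tilde q(t)$ of $q(\eta_t)$.

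By (3.1), there is $\delta_1\prec\delta$ such that $v_t\ge\delta_1$ implies $U_t\ge v_t/2$. By Lemma 4.1(a),
$$v_t\ge L/K+\delta_1\quad\Longrightarrow\quad q(\eta_t)\le\delta\ \text{ and }\ F(v_t)\le\delta. \tag{5.2}$$

*Step 2: blocks.* We choose a large absolute constant $b$, and then a larger one $b'$. In Steps 2–4, the exponents implicit in $\prec$ do not depend on $b'$. Define
$$s_0=(L^{b'}K\delta)^2,\qquad s_{i+1}=(1+K^{-2}L^{-b})s_i,\qquad J_i=[s_i,s_{i+1}).$$
We use only the blocks with $s_i\le T$. If there are any, then $K\delta\le\sqrt T\,L^{-b'}$. By (3.3), $v$ then varies by at most $1/K$ on each block.

Call $J_i$ *low* if $v_{s_i}\le2L/K$. Outside the low blocks, set $\tilde q(t)=q(\eta_t)$. On a block that is not low, (5.2) gives $|\tilde q(t)-F(v_t)|\le\delta$.

*Step 3: low blocks.* On a low block, (3.1) gives $|\xi_t|\prec\sqrt{\delta/K}$. Hence $K|\xi_t|\le1$ and $KU_t\le3L$. Put $\omega=Ke^{-Kv_{s_i}}\le K$. We have $|F^{(n)}(u)|\le e^nK^ne^{-Ku}$ on $[0,1]$. So Lemma 4.1(b) and Taylor's formula give
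$$q(\eta_t)=F(v_t)+F'(v_t)\xi_t+O_\prec(\omega\delta). \tag{5.3}$$
We claim that, for every interval $J\subset J_i$,
$$\Big|\int_JF'(v_t)\xi_t\,dt\Big|\prec\omega\delta\,|J|^{3/4}K^{-1/2}s_i^{-1/4}. \tag{5.4}$$

If $|J|\le\delta^2$, this follows from the pointwise bound on $\xi$. Otherwise we use the dyadic argument of Young integration. Consider a subinterval of $J_i$ of length $h\ge\delta^2/2$. Since $h\le T/K^2$, (3.2) and (3.3) give, on this subinterval,
$$\Big|\int\xi\Big|\prec\delta h^{3/4}K^{-1/2},\qquad\operatorname{osc}F'(v)\prec K\omega\sqrt{h/s_i}.$$
Bisect $J$ repeatedly until the mesh lies in $(\delta^2/2,\delta^2]$. For each partition, form the sum of $F'(v_{\inf I})\int_I\xi$ over its intervals $I$.

- The first sum is $O_\prec(\omega\delta|J|^{3/4}K^{-1/2})$.
- Refining to mesh $h$ changes the sum by $O_\prec\big(|J|\omega\delta s_i^{-1/2}(K^2h)^{1/4}\big)=O_\prec(|J|\omega\delta s_i^{-1/2})$. There are $O(\log N)$ refinements.
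- The last sum differs from the integral by $O_\prec\big(|J|\cdot K\omega\delta s_i^{-1/2}\cdot\sqrt{\delta/K}\big)=O_\prec(|J|\omega\delta s_i^{-1/2})$.

Since $|J|\le s_i/K^2$, these bounds prove (5.4).

Let $c_i$ be the mean of $F'(v_t)\xi_t$ over $J_i$. On $J_i$ set
$$\tilde q(t)=q(\eta_t)-F'(v_t)\xi_t+c_i.$$
Then $|\tilde q|\le C$, because $K|\xi_t|\le1$. The right side of (5.4) is at most $\delta|J|^{1/2}$, and $\tilde q-q$ has integral zero over each block. So $\int_0^t(\tilde q-q)$ is small. This proves the first two properties.

Taking $J=J_i$ in (5.4) gives $|c_i|\prec\omega\delta s_i^{-1/2}$. With (5.3) and Step 2, we obtain on all blocks
$$|\tilde q(t)-F(v_t)|\le\varepsilon_t\,(Ke^{-Kv_t}+1),\qquad\varepsilon_t=\delta_2/\sqrt t,\quad\delta_2\prec\delta. \tag{5.5}$$

*Step 4: proof of (5.1) for $t\ge s_0$.* There is an absolute constant $C_0$ such that
$$Ke^{-Kv}\le C_0(|F'(v')|+1)\qquad\text{for }v,v'\in[0,1],\ |v-v'|\le1/K.$$
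Indeed, if $v'\le\min(\frac12,K^{-1/2})$ then $(1-v')^{K-1}\ge e^{-1-Kv'}$. Otherwise $Ke^{-Kv'}$ is bounded.

Choose $b'$ so large that $C_0\varepsilon_t\le1/K$ for $t\ge s_0$. Suppose $|u-v_t|\ge C_0\varepsilon_t$. Integrating $|F'|$ over a length $C_0\varepsilon_t$, from $v_t$ towards $u$, gives
$$|F(u)-F(v_t)|\ge\varepsilon_tKe^{-Kv_t}-C_0\varepsilon_t.$$
Since $F$ is decreasing, (5.5) yields $(\tilde q(t)-F(u))\operatorname{sgn}(u-v_t)\ge-(C_0+1)\varepsilon_t$, as required.

*Step 5: proof of (5.1) for $t<s_0$.* Here $1/K<L^{b'}\delta/\sqrt t$, so $L/K+\delta_1\prec\delta/\sqrt t$. Suppose $|u-v_t|\ge L/K+\delta_1$. If $u>v_t$, then $F(u)\le\delta$. If $u<v_t$, then $\tilde q(t)\le\delta$ by (5.2). In both cases $(\tilde q(t)-F(u))\operatorname{sgn}(u-v_t)\ge-\delta$. ∎

## 6. Proof of Theorem 1

The following stability estimate uses only monotonicity of the boundary condition. Its constants therefore do not depend on $K$.

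**Lemma 6.1.** Let $\rho=\rho[a]$ and $\tilde\rho=\rho[\tilde a]$ have the same initial datum, and let $\varepsilon>0$. Suppose that, for both signs and a.e. $t\le T$,
$$|u_\pm-\tilde u_\pm|>\varepsilon/\sqrt t\quad\Longrightarrow\quad(a_\pm-\tilde a_\pm)\operatorname{sgn}(u_\pm-\tilde u_\pm)\ge-\varepsilon/\sqrt t.$$
Then, for $0<t\le T$,
$$\|\rho_t-\tilde\rho_t\|_1+\sqrt t\,\|\rho_t-\tilde\rho_t\|_\infty+\sum_\pm\Big|\int_0^t(a_\pm-\tilde a_\pm)\Big|\le C\varepsilon.$$

*Proof.* For small $h>0$ let
$$B(r,t)=2\varepsilon\sum_\pm\Big[P_{t+h}(r,\pm1)+\int_0^t\frac{P_{t-s}(r,\pm1)}{\sqrt{s+h}}\,ds\Big],\qquad w=\rho-\tilde\rho-B.$$
Then $w$ solves the heat equation with bounded boundary fluxes, and $w(\cdot,0)\le0$. Note that $P_t(1,1)=P_t(-1,-1)\ge\sqrt{2/(\pi t)}$.

For $t\le h$ we have $\rho-\tilde\rho=O(\sqrt h)$, so $w(\pm1,t)\le0$ if $h$ is small. For $t\ge h$, both $B(\pm1,t)$ and the inward flux of $B$ are at least $\varepsilon/\sqrt t$. By hypothesis, the inward flux of $w$ is therefore nonpositive at any endpoint where $w>0$.

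Testing the equation against $w_+$ gives $\frac d{dt}\int w_+^2\le0$, so $w\le0$. Exchange $\rho$ and $\tilde\rho$, and let $h\to0$. This gives
$$|\rho-\tilde\rho|(r,t)\le C\varepsilon\big(1+P_t(r,1)+P_t(r,-1)\big),$$
which implies the two norm bounds. Testing the equation against $(1\pm r)/2$ gives
$$\int_0^t(a_\pm-\tilde a_\pm)=\pm\int_{-1}^1\frac{1\pm r}2(\rho_t-\tilde\rho_t)\,dr+\frac14\int_0^t\big[\rho_s-\tilde\rho_s\big]_{r=-1}^{r=1}\,ds.$$
The right side is at most $C\varepsilon$ in absolute value. ∎

Take $\tilde a_\pm$ from Proposition 5.1 and its mirror image, and let $\tilde\rho=\rho[\tilde a]$. Put $\kappa_N=K/N$ and $d_0=d(\eta_0,\rho_0)$. We write $\mathcal E$ for any deterministic bound of the form
$$\mathcal E=O_\prec(\delta)+C\kappa_N\log(e/\kappa_N)+Cd_0.$$

**Lemma 6.2.** W.o.p., $|v_t-\tilde u_-(t)|\le\mathcal E/\sqrt t$ and $d(\eta_t,\tilde\rho_t)\le\mathcal E$ for all $0<t\le T$.

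*Proof.* Let $\tilde\rho'=\tilde\rho-P_t\rho_0$. We first show that
$$\sup_x|p_\tau R'_t(x)-\tilde\rho'(x/N,t)|\le\mathcal E. \tag{6.1}$$
For $y\in I_\pm$, (2.1) and (2.2) give $|Np_s(x,y)-P_s(x/N,\pm1)|\le C\min(s^{-1/2},\kappa_N/s)$. By (2.4), $p_\tau R'_t(x)$ is therefore within $\mathcal E$ of
$$\sum_\pm\pm\int_{[0,t]}P_{t-s+\tau}(x/N,\pm1)\,dA_\pm(s).$$
Write $dA_\pm=\tilde a_\pm\,ds+dE_\pm$ with $E_\pm$ small. Integration by parts bounds the contribution of $E_\pm$ by
$$\frac{C|E_\pm(t)|}{\sqrt{t+\tau}}+C\int_0^t\frac{|E_\pm(t)-E_\pm(s)|}{(t-s+\tau)^{3/2}}\,ds\prec\delta.$$
In the remaining integral, removing $\tau$ costs at most $C\sqrt\tau$. This proves (6.1).

We use two more facts. By (2.1), $\tilde\rho'$ has spatial modulus of continuity $Ch\log(e/h)$. By summation by parts,
$$\Big|\frac1N\sum_yG(y/N)\eta_0(y)-\int G\rho_0\Big|\le d_0\,(\|G\|_\infty+\|G'\|_1). \tag{6.2}$$
From (2.1), (2.2) and (6.2), for $x\in I_-$,
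$$|p_{t+\tau}\eta_0(x)-P_t\rho_0(-1)|\le C(\kappa_N+\sqrt\tau+d_0)/\sqrt t.$$
Since $V_t$ is the average of $p_\tau R_t$ over $I_-$, the first claim follows from (6.1) and (3.1).

For the second claim, let $\Psi_s=P_s\mathbf 1_{[-1,r]}$. This function is monotone with values in $[0,1]$, and
$$|p_s\psi_r(y)-\Psi_s(y/N)|\le \frac C{N\sqrt s},\qquad \frac1N\|p_\tau\psi_r-\psi_r\|_1+\|\Psi_{t+\tau}-\Psi_t\|_1\le C\sqrt\tau.$$
Together with (3.4) and (6.2), these give
$$\frac1N\langle\psi_r,\eta_t\rangle=\int_{-1}^rP_t\rho_0+\frac1N\langle\psi_r,p_\tau R'_t\rangle+O_\prec(\delta)+O(d_0). \tag{6.3}$$
Now apply (6.1). ∎

**The upper bound.** By Lemma 6.2, and by (5.1) with $u=u^K_-(t)$, the pair $\rho^K,\tilde\rho$ satisfies the hypothesis of Lemma 6.1 on the left with $\varepsilon=\mathcal E$. By symmetry it does so on the right. Combining Lemmas 6.1 and 6.2 with the smallness of $E_\pm$ proves the upper bound.

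Using (3.1), the same argument shows that w.o.p.
$$|U_T-\rho^K(-1,T)|\le O_\prec(\sqrt\delta)+\mathcal E. \tag{6.4}$$

**Optimality.** Fix a nonzero $G\in C_c^\infty(-\frac12,\frac12)$. Let $M_t$ be the Dynkin martingale of $N^{-1}\sum_xG(x/N)\eta_t(x)$. Since $\rho^K$ solves the heat equation,
$$|M_T|\le C\sup_{t\le T}d(\eta_t,\rho^K_t)+C/N.$$
On the other hand,
$$\mathbb EM_T^2=\frac12\int_0^T\sum_x\big(G(\tfrac{x+1}N)-G(\tfrac xN)\big)^2\,\mathbb P(\eta_t(x)\ne\eta_t(x+1))\,dt.$$
Let $t\in[t_0/2,t_0]$ for a small constant $t_0$, and let $|x|\le N/2$. Under pure stirring, $\eta_t(x)$ and $\eta_t(x+1)$ are negatively correlated with means $\frac12+o(1)$. So they differ with probability at least $\frac12-o(1)$. Their backward stirring paths meet $I_-\cup I_+$ with probability at most $\frac18$. The probability in the integral is therefore at least $\frac14$, and $\mathbb EM_T^2\ge1/(CN)$. ∎

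## 7. Proof of Theorem 2

### The case $\kappa=0$

Take a weak-* subsequential limit $a$ of $a^K$ as $K\to\infty$. Along this subsequence, $\rho^K\to\rho=\rho[a]$ pointwise. Where $u_\pm>0$, (1.2) gives $a^K_\pm\to\lambda$. So $\rho$ solves $(S_0)$.

Let $\rho$ be any solution of $(S_0)$. If $u_\pm>u^K_\pm$, then $a_\pm=\lambda\ge a_\pm^K$. If $u^K_\pm>u_\pm+\varepsilon/\sqrt t$, then $a^K_\pm\ge a_\pm-\lambda e^{-K\varepsilon/\sqrt T}$. So Lemma 6.1 applies with $\varepsilon=C\log(2K)/K$. Uniformly in $\rho_0$ and $t\le T$,
$$\|\rho^K_t-\rho_t\|_1+\sqrt t\,\|\rho^K_t-\rho_t\|_\infty+\sum_\pm\Big|\int_0^t(a^K_\pm-a_\pm)\Big|\le\frac{C\log(2K)}K. \tag{7.1}$$
This gives uniqueness. With Theorem 1, it also gives convergence.

### The case $0<\kappa<1$: uniqueness

As in [8], we pass to an interface. Given a solution, let
$$h(r,t)=\int_0^ta_-+\int_{-1}^r\rho_t.$$
This function is continuous, and $C^1$ in $r$ for $t>0$. It satisfies $h(1,t)=\int\rho_0+\int_0^ta_+$. In the sense of distributions,
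$$(\partial_t-\tfrac12\partial_r^2)h=\nu_t^-((r,1])+\nu_t^+([-1,r])\ge0. \tag{7.2}$$
The right side vanishes between the windows. By (S2), it also vanishes at points of $W_-$ where $\int_{-1}^r\rho_t>0$, and at points of $W_+$ where $\int_r^1(1-\rho_t)>0$.

Let $\hat\rho,\hat a_\pm,\hat h$ belong to a second solution. Put $H=h-\hat h$ and $r_0=1-\kappa$. We claim that
$$\max_{W_\pm\times[0,t]}H=\max_{s\le t}H(\pm r_0,s). \tag{7.3}$$

Consider $W_-$, and let $M\ge0$ be the right side of (7.3). If $H(-1,s)>M$, then $\int_{W_-}\hat\rho_s>\int_{W_-}\rho_s\ge0$. By (S1), $\partial_sH(-1,s)=a_-(s)-\lambda\le0$ for a.e. such $s$. Hence $H(-1,\cdot)\le M$ on $[0,t]$.

At a point of $W_-$ where $H(r,s)>M$, we now have $H(r,s)>H(-1,s)$, so $\int_{-1}^r\rho_s>0$. By (7.2), $H$ is a subsolution of the heat equation on the relatively open set $\{H>M\}$. This set avoids the parabolic boundary of $W_-\times[0,t]$. By the weak maximum principle it is empty.

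The argument on $W_+$ is the same. There $H(1,s)>M$ forces $\hat\rho_s\not\equiv1$ on $W_+$, and $H(r,s)>H(1,s)$ forces $\int_r^1(1-\rho_s)>0$. This proves (7.3).

Suppose that $H-\varepsilon(2t+\min(r^2,r_0^2))$ has a positive maximum on $[-1,1]\times[0,T]$. By (7.3), the maximum is attained at a point with $|r|\le r_0$ and $t>0$. It cannot be attained at $r=\pm r_0$, where the function has a convex corner. It cannot be attained at $|r|<r_0$, where the function is a smooth strict subsolution.

Letting $\varepsilon\to0$ gives $H\le0$, and by symmetry $H=0$. Since $h$ determines $\rho$ and $a_\pm$, uniqueness follows.

### The case $0<\kappa<1$: existence and convergence

W.o.p., (6.3) holds and each reservoir clock has rung $\lambda Nt+O(N^{2/3})$ times by time $t$, for all $t\le T$. Choose any trajectory in this event for each $N$. By uniqueness, it suffices to show that every subsequence has a further subsequence converging to a solution.

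Along a further subsequence, the measures $\nu^{N,\pm}=N^{-1}\sum_{k:\sigma_k=\pm1}\delta_{(y_k/N,t_k)}$ converge weakly. The limits are supported in $W_\pm\times[0,T]$ and have time marginals at most $\lambda\,dt$. So they have the form $\nu_t^\pm(dy)\,dt$ with masses $a_\pm(t)\le\lambda$, and $A_\pm(t)\to\int_0^ta_\pm$ uniformly.

Define $\rho$ by (1.3). In (6.3), the events with $t-t_k\le\varepsilon$ contribute $O(\varepsilon)+o(1)$. For the others, the kernel $p_{t-s+\tau}\psi_r$ is uniformly close to $\Psi_{t-s}$, and these functions form an equicontinuous family. Hence
$$N^{-1}\langle\psi_r,\eta_t\rangle\to\int_{-1}^r\rho_t\qquad\text{uniformly in }(r,t).$$
In particular $0\le\rho\le1$.

The left side vanishes at every atom $(r,t)$ of $\nu^{N,-}$. Integrating against $\nu^{N,-}$ and passing to the limit gives (S2) on the left.

On any compact time interval where $\int_{W_-}\rho_t>0$, the window $I_-$ is never empty for large $N$. Every ring of the left clock then produces a death, which gives (S1) on the left. The right side is symmetric. ∎

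## 8. Proof of Theorem 3

**Step 1: the profile is linear.** We show that for every $\varepsilon>0$, w.o.p. under $\mu_N$,
$$d(\eta,\ell_m)\le\varepsilon,\qquad|\langle\varphi,\eta\rangle-(m-j_*)|\le\varepsilon,\qquad j_*-\varepsilon\le m\le1-j_*+\varepsilon. \tag{8.1}$$

For $z\in[j_*,1-j_*]$, the profile $\ell_z$ is a stationary solution of $(S_0)$, with $a_\pm=j_*/2$. Any two solutions of $(S_0)$ satisfy $(a_\pm-\hat a_\pm)(u_\pm-\hat u_\pm)\ge0$. So the energy identity gives, for every solution $\rho$,
$$\|\rho_t-\ell_z\|_2^2+\int_s^t\|\partial_r\rho-j_*\|_2^2\le\|\rho_s-\ell_z\|_2^2. \tag{8.2}$$
Hence $\|\partial_r\rho_s-j_*\|_2^2\le2/T$ for some $s\le T$. Since $0\le\rho\le1$, the profile $\rho_s$ is then within $O(T^{-1/2})$ of some $\ell_z$ with $z\in[j_*,1-j_*]$. By (8.2), $\|\rho_T-\ell_z\|_2=O(T^{-1/2})$.

By (1.1) started at time $T-1$, the functions $\rho_T$, $T\ge1$, have a common modulus of continuity. So $\inf_z\|\rho_T-\ell_z\|_\infty\to0$ as $T\to\infty$, uniformly in $\rho_0$.

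Fix a large $T$. Start the process from $\mu_N$, and choose a step function $\rho_0$ with $d(\eta_0,\rho_0)\le C/N$. Theorem 1, (6.4) and (7.1) give (8.1) for $\eta_T$, whose law is $\mu_N$.

This proves the theorem when $j\ge\frac12$. From now on $j<\frac12$, and constants may depend on $\varepsilon$.

**Step 2: balance of mass.** Let $n=\sum_x\eta(x)$ and $\pi(k)=\mu_N(n=k)$. Let $\chi_-$ and $\chi_+$ be the indicators that $I_-$ is empty and that $I_+$ is full. Put $q_\pm(\eta)=\mathbb E_\eta\chi_\pm(\eta_\tau)$. The stationary flows between the levels $k$ and $k+1$ balance, so
$$\pi(k+1)-\pi(k)=\mu_N(\chi_-;\,n=k+1)-\mu_N(\chi_+;\,n=k)\qquad(k\in\mathbb Z). \tag{8.3}$$
By (8.1), its mirror image and Lemma 4.1, for every $\varepsilon>0$ we have w.o.p.
$$q_-\le C(1-m+j+\varepsilon)^K,\qquad q_+\le C(m+j+\varepsilon)^K, \tag{8.4}$$
$$q_+\ge\tfrac12(m+j-\varepsilon)_+^K\qquad\text{if }\alpha<\infty. \tag{8.5}$$
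For fixed $x>0$, note that $Nx^K\to0$ if $x<e^{-1/\alpha}$, and $Nx^K\to\infty$ if $x>e^{-1/\alpha}$.

**Step 3: the support.** We show that $\mu_N(m>\frac12+\beta+3\varepsilon)\to0$ for small $\varepsilon>0$. The lower tail then follows by symmetry. For $\alpha=\infty$ this is contained in (8.1), so let $\alpha<\infty$.

Let $g(k)$ equal $0$ for $k/(2N+1)\le\frac12+\beta+2\varepsilon$ and $1$ for $k/(2N+1)\ge\frac12+\beta+3\varepsilon$, with linear interpolation in between. Its Lipschitz constant is $O(1/N)$. Multiplying (8.3) by $g(k)$ and summing gives
$$\mu_N[g(n)(\chi_+-\chi_-)]=O(1/N).$$
Apply this at time $\tau$ of the stationary process. Since $\mathbb E|n_\tau-n_0|\le2\lambda/L$, we obtain
$$\mu_N[g(n)(q_+-q_-)]=O(1/N).$$
Put $x=\frac12+\beta+j+\varepsilon>e^{-1/\alpha}$. On $\{g(n)>0\}$, (8.4) and (8.5) give w.o.p.
$$q_+-q_-\ge\tfrac12x^K-C(\tfrac12+j-\varepsilon)^K\ge\tfrac14x^K,$$
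because $K\to\infty$. Thus $\mu_N[g(n)]\le C/(Nx^K)+o(1)\to0$. This completes the proof when $\beta=0$.

**Step 4: uniformity.** Let $\beta>0$, so that $\frac12+\beta+j=e^{-1/\alpha}$, and let $3\varepsilon<\beta$. W.o.p., $m$ changes by less than $\varepsilon$ in time $\tau$. By stationarity and (8.4),
$$\mu_N(\chi_-;\ m\ge\tfrac12-\beta+3\varepsilon)\le C(e^{-1/\alpha}-\varepsilon)^K+N^{-2}=o(1/N).$$
Likewise $\mu_N(\chi_+;\ m\le\frac12+\beta-3\varepsilon)=o(1/N)$.

Sum (8.3) between the levels $N$ and $k$. Uniformly in $k$, this gives
$$\pi(k)\le\pi(N)+o(1/N)\quad\text{for all }k,$$
$$\pi(k)\ge\pi(N)-o(1/N)\quad\text{if }\ \big|\tfrac k{2N+1}-\tfrac12\big|\le\beta-3\varepsilon.$$
Since $\varepsilon$ is arbitrary, these bounds and Step 3 force $(2N+1)\pi(N)\to1/(2\beta)$. Therefore $(2N+1)\pi(k)\to1/(2\beta)$ uniformly for $k/(2N+1)$ in compact subsets of $(\frac12-\beta,\frac12+\beta)$. In particular, $m$ converges in law to the uniform distribution on this interval. ∎
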